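# On reflective hyperbolic lattices of the rank three and of hyperbolic type: a proof by counting corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikulin found that exactly 66 main hyperbolic lattices of rank three are reflective of hyperbolic type. We derive this from the Gauss–Bonnet formula. A main lattice is of this type exactly when its covolume equals the sum of the exterior angles of its quotient orbifold. The covolume is a classical product over primes, and the angles are counted by Legendre symbols. The resulting equation is solved by hand.

## Introduction

The classification in question is Basic Theorem 7.1 of [N3]. Its proof there has three ingredients:

- estimates for narrow parts of infinite polygons, followed by a computer enumeration of about seven million Gram matrices;
- a class number formula from [N2];
- Vinberg's algorithm, applied to about three hundred lattices.

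Allcock [A] simplified the narrow parts method for polygons of finite area. The classification for $(-2)$-reflections in [BM] also starts from Nikulin's estimates. We know of no other proof for the hyperbolic type.

We use none of these ingredients. One identity (Theorem 2.3.1) decides reflectivity in both directions without constructing a polygon. One inequality (Lemma 3.2) reduces the classification to fewer than 600 evaluations of that identity, all listed in Table 3.

Comparing area with torsion is the usual way to find the signature of an arithmetic group; see [M], [LMR], [PS]. It normally requires class numbers. They disappear here because we need only the orbifold Euler characteristic, and not the genus and the number of cone points separately.

Some other ideas have precedents. The possible shapes of a main lattice at a corner occur in [N3, Sect. 9.1] and among the corner symbols of [A]; we derive them again in order to count them. Dihedral subgroups of maximal arithmetic groups were described by Hilbert symbols in [CF]. The character expansion of Sect. 3 is of the kind used in [HB]. The invariant $h$ and the five polygons of Sect. 4.3 are Nikulin's.

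## 1. Classification of main lattices of hyperbolic type: formulations

We follow the terminology of [N1]. A lattice $S$ of signature $(1,2)$ is *main* if its determinant $d$ is square-free and $S$ is even whenever $d$ is even. The group $G=O^+(S)$ acts on the hyperbolic plane $\mathcal L$. Let $\mathcal M$ be a fundamental polygon of its reflection subgroup $W$, and let $A=A(\mathcal M)$ be the stabilizer of $\mathcal M$. Then $G=W\rtimes A$. Let $h$ be the number of conjugacy classes of central symmetries in $A$.

A *generalized lattice Weyl vector* is a non-zero $\rho\in S$ fixed by a subgroup of finite index in $A$. The lattice is *hyperbolically reflective* if such vectors exist and all of them have $\rho^2<0$.

Let $m=p_1\cdots p_t$, with $p_1<\dots<p_t$, be the odd part of $d$. For $p\mid m$ write $S\otimes\mathbb Z_p=\langle p\theta_p\rangle\oplus L_p$ with $L_p$ unimodular. The *sign* of $S$ at $p$ is
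$$\varepsilon_p=\left(\frac{-\det L_p}{p}\right).$$
The signs carry the same information as Nikulin's invariant $\eta=\sum 2^{i-1}\eta_{p_i}$, because
$$(-1)^{\eta_p}=\left(\frac{\theta_p}{p}\right)=\varepsilon_p\left(\frac{-d/p}{p}\right).$$
We write $U$ for the even unimodular lattice of signature $(1,1)$, and $A_2$ for the negative definite root lattice.

**Basic Theorem 1.1.** *There are exactly 66 hyperbolically reflective main lattices, namely those of Table 1. Each has a unique generalized lattice Weyl vector up to a scalar.*

*The group $A$ is generated by a translation for $(d,\eta)=(65,0),(74,1)$, and by a glide reflection for $(95,0),(114,2),(231,2)$. In these cases $h=0$. In the other 61 cases $h=2$, and $A$ is generated by two central symmetries.*

*The lattices of the list which represent zero are the eleven whose signs are all $+$. They are $U\oplus\langle-d\rangle$ for*
$$d=19,\ 23,\ 35,\ 39,\ 46,\ 58,\ 62,\ 70,\ 74,\ 114,\ 210.$$
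*The polygon $\mathcal M$ has infinite vertices in exactly these cases.*

The statement in [N3] counts eight isotropic cases. It omits $74$, $114$ and $210$, which do appear in the form $U\oplus\langle-d\rangle$ in its Table 4.

*Idea of proof.* The group $A$ is the fundamental group of the orbifold with boundary $\mathcal M/A=\mathcal L/G$. The lattice is hyperbolically reflective exactly when this orbifold has Euler characteristic zero. We know its area, so it suffices to count its corners.

**Table 1.** Each entry gives $d$, $\eta$ and the signs $\varepsilon_{p_1},\dots,\varepsilon_{p_t}$. When $h=2$, it also gives the numbers $u;a,b,a'$ used in Sect. 4.2.

```
17 1 -   1;3,1,6   |  85 2 -+  2;9,1,19  |  195 7 --+   1;12,3,17
19 1 +   1;4,1,5   |  87 0 +-  2;5,1,35  |  210 1 +--   6;8,2,18
23 1 +   1;3,1,8   |  91 0 +-  2;9,4,22  |  210 7 +++   6;6,2,24
31 0 -   2;3,1,21  |  93 3 +-  2;11,1,17 |  213 3 -+    2;10,2,43
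35 1 ++  1;4,1,9   |  95 0 +-            |  221 1 -+    1;15,7,18
37 1 -   2;3,1,25  | 114 1 --  6;8,2,10  |  231 2 +-+
39 1 ++  1;4,1,10  | 114 2 ++            |  231 3 --+   1;5,2,47
43 0 -   2;6,2,15  | 115 0 -+  2;6,2,39  |  231 4 ++-   3;6,1,13
46 1 +   2;4,1,6   | 115 3 +-  2;7,1,33  |  255 2 --+   1;8,1,32
47 0 -   2;5,1,19  | 119 0 +-  2;11,2,22 |  255 3 +-+   2;21,6,26
53 1 -   1;3,1,18  | 123 0 +-  2;15,3,17 |  330 6 +--   2;26,4,26
55 1 --  1;7,1,8   | 123 3 -+  2;10,2,25 |  390 0 --+   2;24,6,34
57 3 +-  2;5,1,23  | 129 0 -+  1;11,5,14 |  429 5 -++   2;19,4,46
58 1 +   2;10,2,12 | 133 3 -+  2;3,1,89  |  462 0 -+-   2;4,1,58
59 0 -   1;6,1,10  | 138 0 --  2;10,2,28 |  462 6 --+   2;10,4,94
62 1 +   2;4,1,8   | 143 3 -+  2;5,2,58  |  555 3 ---   6;7,1,53
65 0 --            | 159 3 -+  2;19,9,21 |  561 6 ---   2;31,5,37
65 1 +-  1;6,1,11  | 165 2 -+- 3;7,1,8   |  609 3 ---   6;11,1,37
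69 0 +-  1;7,1,10  | 174 2 --  2;4,1,22  |  663 3 ---   2;10,2,133
70 0 ++  2;8,2,18  | 183 0 -+  2;10,2,37 |  705 6 ---   2;31,4,46
74 1 +             | 195 0 ++- 2;17,1,23 | 1365 9 --+- 14;7,3,57
77 0 -+  1;3,1,26  | 195 1 -+- 1;11,5,20 | 1995 7 ---+  6;23,2,58
```

## 2. The area and the corners of $\mathcal L/G$

### 2.1. Two classical facts

Put
$$Q=\prod_{p\mid m}\frac{p+\varepsilon_p}{2},\qquad 
c=\begin{cases}2,& d\text{ even},\\ 2+\prod_{p\mid m}\varepsilon_p,& d\text{ odd}.\end{cases}$$

**(I)** *A main lattice is determined by $d$ and its signs. If $d$ is even, the product of the signs is $+1$. The lattice represents zero if and only if all signs are $+1$.*

Indeed, $\varepsilon_p$ determines $S\otimes\mathbb Z_p$, which is anisotropic exactly when $\varepsilon_p=-1$. At the prime 2 there is one isotropic possibility, and for odd $d$ there is also one anisotropic possibility. The number of anisotropic places is even, so the signs determine the genus. An indefinite ternary genus of square-free determinant has one class [CS, Ch. 15]. The last assertion follows from the Hasse principle.

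**(II)** *The area of $\mathcal L/G$ is $\pi cQ/12$.*

This is Eichler's area formula; see [V, Chs. 22, 23, 28, 39]. We recall the translation. Consider the form $x^2/2$ on the maximal even sublattice of $S$, which has the same isometries as $S$. Its even Clifford algebra is an Eichler order $\mathcal O$ of square-free reduced discriminant $D$. Here $D=m$ for even $d$, and $D=2m$ for odd $d$.

Put $\varepsilon_2=\prod_{p\mid m}\varepsilon_p$. The units of norm one in $\mathcal O$ have coarea $\frac\pi3\prod_{p\mid D}(p+\varepsilon_p)$. Their image in $\operatorname{Aut}\mathcal O\cong SO(S)\cong G$ has index $2\prod_{p\mid D}2$. This gives (II).

### 2.2. Corners

A *corner* is a $G$-orbit of points, finite or infinite, at which mirrors of $W$ meet. Its *angle* is the corresponding angle of $\mathcal M$.

**Lemma 2.2.1.** *If $S$ represents zero, then $S\cong U\oplus\langle-d\rangle$, and $G$ has one cusp. This cusp is a corner of angle $0$. Every parabolic element of $G$ lies in $W$.*

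*Proof.* Let $x\in S$ be primitive and isotropic, with $(x,S)=j\mathbb Z$. Adjoining $x/j$ gives an integral overlattice of index $j$. Hence $j^2\mid d$, and $j=1$.

Choose $y$ with $(x,y)=1$. Then $S=(\mathbb Zx+\mathbb Zy)\oplus\mathbb Zw$ with $w^2=-d$. If $y^2$ is odd, then $d$ is odd, and we replace $y$ by $y+w$. So $x$ is the first basis vector of a decomposition $U\oplus\langle-d\rangle$, and there is one cusp.

The stabilizer of $x$ contains the reflection in the last summand. An infinite discrete group of motions of a horocycle which contains a reflection is infinite dihedral, and is generated by reflections. Finally, every parabolic element fixes a rational isotropic vector. ∎

A non-trivial rotation in $G$ has integral trace, so its order is 2, 3, 4 or 6.

**Lemma 2.2.2.** *The centre of every rotation of order greater than 2 belongs to a corner.*

(a) *There is at most one corner of angle $\pi/4$. It exists exactly when $d$ is odd and $\varepsilon_p=\left(\frac{-1}p\right)$ for all $p\mid m$.*

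(b) *There is at most one corner of angle $\pi/3$ or $\pi/6$. It exists exactly when $c\ne3$ and $\varepsilon_p=\left(\frac{-3}p\right)$ for all $p\mid m$ other than 3. Its angle is $\pi/6$ if and only if $3\mid d$.*

*Proof.* Let $g$ be a rotation of order 4 or 3 about a primitive vector $v$. Then $K=v^\perp$ is $\langle-j\rangle\oplus\langle-j\rangle$ or $A_2(j)$ respectively.

The group $S/(\mathbb Zv\oplus K)$ embeds in the discriminant groups of both summands. So it is cyclic, and $g$ acts trivially on it. Being killed by $1-g$, it has order $i$ dividing 2 or 3 respectively. Also $i$ divides $v^2$ and $\det K$, and $v^2\det K=i^2d$.

Suppose that $g$ has order 4. If $i=2$, then $j=2$ and $v^2=d$. The glue vector $(v+e_1+e_2)/2$ then has the non-integral square $(d-4)/4$. So $i=1$, and $S=\langle d\rangle\oplus\langle-1\rangle\oplus\langle-1\rangle$. By (I), this gives (a).

Suppose that $g$ has order 3. Since $d$ is square-free, $j=1$. Either $S=\langle d/3\rangle\oplus A_2$, or $S$ is an overlattice of index 3 of $\langle3d\rangle\oplus A_2$. The latter exists exactly when $d\equiv2\pmod 3$. In each case the pair $(S,v)$ is unique up to isomorphism, and the angle is $\pi/6$ or $\pi/3$ respectively. The signs are as stated. For odd $d$ these lattices are anisotropic at 2, so $c\neq3$.

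Conversely, assume the conditions of (b). If $3\mid d$, they also determine $\varepsilon_3$. If $3\nmid d$, they give $\prod\varepsilon_p=\left(\frac m3\right)$, and hence $d\equiv2\pmod3$. Now apply (I). ∎

Let $n$ be the number of corners at which two mirrors are perpendicular. These are the corners of angle $\pi/2$, $\pi/4$ or $\pi/6$.

Call the three non-zero elements of $\mathbb F_2^2$ *colours*, and number them 1, 2, 3. A *colouring* $f$ assigns a colour to $-1$ and to each prime dividing $m$. It assigns to 2 an arbitrary element of $\mathbb F_2^2$ if $d$ is odd, and 0 if $d$ is even. Let $y_i$ be the product of the numbers of colour $i$. For $p\mid m$ of colour $i$, put
$$\varepsilon_p(f)=\left(\frac{-y_jy_l}{p}\right),\qquad\{i,j,l\}=\{1,2,3\}.$$
Put $\nu_t=2\cdot3^t$ for odd $d$, and $\nu_t=3^t$ for even $d$.

**Lemma 2.2.3.** *The number $n$ is $\nu_t$ times the proportion of colourings $f$ with $\varepsilon_p(f)=\varepsilon_p$ for all $p\mid m$.*

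*Proof.* A *frame* is an ordered triple of orthogonal primitive vectors $v_1,v_2,v_3$, taken up to signs, such that $v_1^2>0$ and the three reflections preserve $S$. At a corner counted by $n$, a frame amounts to the choice of one mirror. The mirrors there form two orbits under the stabilizer. So $S$ has $2n$ orbits of frames. We now classify main lattices of determinant $d$ with a frame.

We have $2v_i/v_i^2\in S^*$. If $4\mid v_i^2$, then adjoining $v_i/2$ would give an integral overlattice, which is impossible. Since the reflections preserve $S$, the group $C=S/\bigoplus\mathbb Zv_i$ consists of half-sums of some of the $v_i$. Moreover
$$v_1^2v_2^2v_3^2=|C|^2d.$$
The left side is not divisible by 16, so $|C|\le2$. The odd parts $x_i$ of the $v_i^2$ have signs $+,-,-$ and product $m$. There are $3^t$ such triples.

A vector occurring in a half-sum has even square. A half-sum of one vector is excluded by primitivity, and a half-sum of three has non-integral square. This leaves the following possibilities.

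If $d$ is odd, then either $S=\langle x_1\rangle\oplus\langle x_2\rangle\oplus\langle x_3\rangle$, or exactly two of the squares are doubled and the half-sum of those two vectors is adjoined. All four constructions give main lattices.

If $d$ is even, then $v_i^2=2x_i$ for all $i$. One adjoins $(v_j+v_l)/2$, where $x_j\equiv-x_l\pmod4$. There are two such pairs unless all the $x_i$ are congruent modulo 4. In that exceptional case the form is anisotropic at 2, so it does not have the signs of $S$.

Give $-1$ the colour 1, and give the primes dividing $x_i$ the colour $i$. Give 2 the colour $i$ if $v_i^2$ is the only odd square, and put $f(2)=0$ otherwise. The signs of the constructed lattice are the $\varepsilon_p(f)$. By (I), it is isomorphic to $S$ exactly when these equal the $\varepsilon_p$.

Thus $2n$ is the number of suitable colourings among the $4\cdot3^t$ with $f(-1)=1$ when $d$ is odd. It is twice their number among $3^t$ when $d$ is even. Permuting the colours preserves the signs, so the restriction $f(-1)=1$ does not affect the proportion. ∎

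### 2.3. The criterion

Let $e$ be the sum of the following contributions:

- $12$, if all signs are $+1$;
- $3$, if the condition of Lemma 2.2.2(a) holds;
- $8$ or $4$, according as $3\nmid d$ or $3\mid d$, if the condition of Lemma 2.2.2(b) holds.

**Theorem 2.3.1.** *The number*
$$k=\frac{cQ-6n-e}{12}\tag{2.1}$$
*is an integer, and $S$ is hyperbolically reflective if and only if $k=0$.*

*In that case either $h=2$ and $A$ is generated by two central symmetries, or $h=0$ and $A$ is generated by a translation or a glide reflection. The generalized lattice Weyl vector is then unique up to a scalar.*

*Proof.* Let $Y$ be $\mathcal L/G=\mathcal M/A$, with the cusp added if there is one. By Lemmas 2.2.1 and 2.2.2, it is a compact surface whose interior singularities are $h$ cone points of angle $\pi$. Regard the mirrors as ordinary boundary. Since $\mathcal M$ is simply connected, $A$ is the orbifold fundamental group of $Y$.

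The Gauss–Bonnet formula reads
$$\operatorname{area}Y=\sum_{\text{corners}}(\pi-\alpha)+\pi\bigl(h-2\chi(Y)\bigr),$$
where $\chi(Y)$ is the Euler characteristic of the underlying surface. In units of $\pi/12$, the angles $\alpha=\frac\pi2,\frac\pi4,\frac\pi6,\frac\pi3,0$ contribute $6,\ 6+3,\ 6+4,\ 8,\ 12$. By (II), we get $k=h-2\chi(Y)$. So the orbifold Euler characteristic is $-k/2$.

If $k>0$, then $A$ contains a non-abelian free group. The stabilizer of a non-zero vector in $O(1,2)$ is virtually abelian, so there is no generalized lattice Weyl vector.

If $k\le0$, then $Y$ has corners, because its area is positive. Hence $Y$ has a boundary. For $k<0$ it is a disc with $h\le1$. Then $A$ is finite, and $S$ has elliptic type.

For $k=0$ the surface is a disc with $h=2$, or an annulus or a Möbius band with $h=0$. So $A$ is $\mathbb Z/2*\mathbb Z/2$ or $\mathbb Z$. By Lemma 2.2.1 it has no parabolic elements. Hence a translation generates a subgroup of finite index in $A$. All its non-trivial powers fix the same rational line, which is spanned by a vector of negative square. ∎

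## 3. A formula and an estimate for the number of corners

For $x,y\in\mathbb F_2^2$, put $[x,y]=-1$ if $x$ and $y$ are distinct colours, and $[x,y]=1$ otherwise. This symbol is a character in each variable. In this section $q$ runs over $-1$, $2$ and the primes dividing $m$, and $\mathbb E$ denotes the average over colourings. By definition,
$$\varepsilon_p(f)=\left(\frac{-1}p\right)\prod_{q:\ (q/p)=-1}[f(p),f(q)].$$

For a set $T$ of primes dividing $m$, put $z_T=\mathbb E\prod_{p\in T}\varepsilon_p(f)$. Expanding $\prod_p\frac12(1+\varepsilon_p\varepsilon_p(f))$ in Lemma 2.2.3 gives
$$n=\frac{\nu_t}{2^t}\sum_Tz_T\prod_{p\in T}\varepsilon_p.\tag{3.1}$$

For $q\notin T$, let $s_q$ be the sum of the $f(p)$ over those $p\in T$ with $(q/p)=-1$. Put $\kappa_q=1$ if $s_q=0$. If $s_q\ne0$, put
$$\kappa_q=-\tfrac13\quad(q\neq2),\qquad \kappa_2=0\quad(d\text{ odd}),\qquad\kappa_2=1\quad(d\text{ even}).$$

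**Lemma 3.1.** *Let $T'$ be the set of primes in $T$ congruent to 3 modulo 4. Then*
$$z_T=(-1)^{|T'|}\ \mathbb E\Bigl(\prod_{\{p,p'\}\subset T'}[f(p),f(p')]\ \prod_{q\notin T}\kappa_q\Bigr).\tag{3.2}$$
*Only the colours of $T$ enter this average.*

*Proof.* By quadratic reciprocity, the factor $[f(p),f(p')]$ with $p,p'\in T$ occurs an odd number of times exactly when both primes lie in $T'$. Each $q\notin T$ contributes $[s_q,f(q)]$, whose average over $f(q)$ is $\kappa_q$. ∎

For odd $d$ most of the terms vanish. The factor $\kappa_2$ forces the colours of the primes $\equiv\pm3\pmod 8$ in $T$ to have sum zero.

*Example.* Let $d=555$. The three $z_{\{p\}}$ vanish, and
$$z_{\{3,5\}}=-\tfrac1{27},\quad z_{\{3,37\}}=\tfrac19,\quad z_{\{5,37\}}=-\tfrac19,\quad z_{\{3,5,37\}}=\tfrac2{27}.$$
For the signs $---$ we get $n=6$, $c=1$, $Q=36$ and $e=0$. So $k=0$.

For a set $\Sigma$ of $j$ odd primes, define
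$$N(\Sigma)=\frac{\nu_{j+1}}{2^j}\sum_{T\subset\Sigma}\ \mathbb E\prod_{q\in(\{-1,2\}\cup\Sigma)\setminus T}|\kappa_q|.\tag{3.3}$$
This depends only on $\Sigma$ and the parity of $d$.

For example, let $\Sigma=\{3,5,7\}$ and let $d$ be odd. The non-zero terms come from $T=\emptyset,\{7\},\{3,5\},\Sigma$. So $N=\frac{162}8\left(1+\frac1{27}+\frac1{27}+\frac5{27}\right)=25.5$.

**Lemma 3.2.** *If the $j$ primes of $\Sigma$ divide $m$, then $n\le3^{t-j-1}N(\Sigma)$.*

*Proof.* In Lemma 2.2.3, keep only the conditions at the primes of $\Sigma$. Expanding as before gives $n\le\nu_t2^{-j}\sum_{T\subset\Sigma}|z_T|$. Now apply (3.2), using $|\kappa_q|\le1$ for the primes of $m$ outside $\Sigma$. ∎

## 4. Classification of main lattices of hyperbolic type: proofs

### 4.1. The list

We find all main lattices with $k\le0$. For $d=1$ and $d=2$ we have $k=-2$, so assume $t\ge1$.

We have $e\le11,\,20,\,15$ for $c=1,2,3$ respectively. So $k\le0$ implies
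$$Q\le6n+11\ \ (c=1),\qquad Q\le3n+10\ \ (c=2),\qquad Q\le2n+5\ \ (c=3).\tag{4.1}$$

Put $\Sigma_j=\{p_1,\dots,p_j\}$, and let $j+2\le t$. Apply Lemma 3.2 to $\Sigma_j$ in (4.1). Since $(p_i-1)/2\ge3$ for $i\ge3$, division by $3^{t-j-2}$ gives
$$\prod_{i\le j+2}\frac{p_i-1}2\le\begin{cases}18N(\Sigma_j)+11,&d\text{ odd},\\ 9N(\Sigma_j)+10,&d\text{ even}.\end{cases}\tag{4.2}$$

As $p_{j+2}$ is at least the prime following $p_{j+1}$, this bounds $p_{j+1}$ in terms of $\Sigma_j$. Start with the empty set and adjoin primes as long as (4.2) permits. The process stops and produces Table 2. Hence $\Sigma_{t-1}$ occurs in that table.

**Table 2.** The sets $\Sigma$, written as products, with the values $N(\Sigma)$ in parentheses.

| size | $d$ odd | $d$ even |
|---|---|---|
| 0 | ∅ (6) | ∅ (3) |
| 1 | 3, 5, 11, 13, 19 (9); 7 (12); 17 (18) | 3, 7, 11 (6); 5 (9) |
| 2 | 3·5, 3·7, 3·13, 5·7, 5·11, 7·13 (15); 3·11, 3·17, 3·19, 3·23, 5·13, 5·17, 7·11 (18); 7·17 (24) | 3·5, 5·7 (12); 3·7, 3·11 (13.5); 3·13, 5·11 (18) |
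| 3 | 3·5·7, 3·5·11, 3·7·13 (25.5); 3·5·13, 3·5·17, 3·7·11, 3·7·17 (27); 3·5·19, 3·11·13, 5·7·11 (28.5) | 3·7·11 (24); 3·5·7, 3·5·13 (25.5); 3·5·11 (27) |
| 4 | 3·5·7·11, 3·5·7·17 (46.5); 3·5·7·13 (48) | 3·5·7·11 (51) |

Now fix $\Sigma=\Sigma_{t-1}$, its signs, and $c$. These determine the sign at the last prime $r=p_t$: the product of all signs is $-1$ for $c=1$, and $+1$ otherwise. By Lemma 3.2, $n\le\lfloor N(\Sigma)\rfloor$. So (4.1) bounds $r$.

Table 3 gives $k$, calculated from (2.1), (3.1) and (3.2), in every remaining case. In each cell, $r$ runs through consecutive odd primes. It begins with the first one beyond $\Sigma$ and ends at the bound. Rows with no admissible $r$ are omitted.

For example, take the row $3^-5^-$ and $c=1$. Here $Q=r-1\le6\cdot15+11$, so $r=7,11,\dots,101$. The two zeros are at $r=37$ and $r=47$.

**Table 3.** The values of $k$.

| $\Sigma$ | $c=1$ | $c=2$ | $c=3$ |
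|---|---|---|---|
| ∅ | −2 −2 −1 −2 −1 0 −1 −1 −1 0 0 1 0 0 0 0 1 1 1 3 2 1 3 | −2 −2 −2 −1 −2 −1 −1 0 0 0 0 | −2 −2 −2 −1 −1 −2 0 0 1 1 |
| 3⁻ | −2 −2 −1 −2 −1 −1 −2 −1 −1 −1 0 0 −1 0 1 0 1 0 −2 1 2 2 −1 2 2 3 2 3 3 | −2 −1 −1 1 −1 0 0 0 1 3 1 2 2 2 | −2 −2 −2 −1 −1 −1 1 1 1 2 2 2 4 |
| 3⁺ | −2 −2 −1 −1 −2 0 0 0 0 1 0 2 2 2 3 3 | −1 −2 −1 −2 1 0 1 | −2 −1 −1 0 2 1 |
| 5⁻ | −2 −1 −1 0 −1 0 1 −1 1 −1 1 2 3 3 3 | −1 1 −1 −1 3 1 4 5 3 | −1 0 0 1 2 3 |
| 5⁺ | −2 −1 0 −1 0 0 2 2 3 5 3 | 0 −1 1 2 1 4 | 0 1 1 |
| 7⁻ | 0 −1 1 0 3 2 2 3 4 4 4 5 | 1 1 2 3 | 2 2 2 4 |
| 7⁺ | −2 0 0 1 1 1 5 3 4 | 1 2 | 2 4 |
| 11⁻ | 0 2 2 3 | | |
| 11⁺ | 1 1 3 | | |
| 13⁻ | 0 3 | | |
| 13⁺ | 4 3 | | |
| 17⁻ | 6 6 | | |
| 17⁺ | 2 7 | | |
| 3⁻5⁻ | −2 −2 −2 −2 −2 −2 −2 −1 0 −1 −1 0 −1 2 2 1 4 2 3 2 3 4 4 | −1 −2 0 1 −1 2 3 1 4 5 5 | −2 −1 0 0 1 2 5 4 |
| 3⁻5⁺ | −2 −2 −1 −1 −1 1 −1 2 2 3 3 4 3 4 5 | −2 1 −1 2 3 2 5 6 | −2 0 0 3 4 4 |
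| 3⁺5⁻ | −2 −1 −2 0 1 2 3 3 2 5 3 6 | 0 0 2 3 3 5 | −1 1 3 5 |
| 3⁺5⁺ | −1 −1 0 1 1 2 5 4 | 0 3 5 | 1 |
| 3⁻7⁻ | −2 −1 −1 −2 −1 0 −1 1 2 2 4 3 3 5 5 | 0 2 1 5 3 6 8 | 0 1 3 5 |
| 3⁻7⁺ | −1 −1 −1 1 2 3 1 4 3 4 4 | 0 1 3 3 4 | 2 2 5 |
| 3⁺7⁻ | 0 1 1 1 2 4 6 | 2 2 6 | 3 |
| 3⁺7⁺ | 0 1 2 4 3 | 6 | |
| 3⁻11⁻ | −1 0 2 1 1 2 3 5 7 6 | 4 4 | 6 |
| 3⁻11⁺ | 0 3 2 3 6 6 7 | 3 6 | 5 |
| 3⁺11⁻ | 2 6 5 | | |
| 3⁺11⁺ | 4 5 6 | | |
| 3⁻13⁻ | 0 2 4 4 5 | 9 7 | |
| 3⁻13⁺ | 3 2 3 | 3 9 | |
| 3⁻17⁻ | 3 4 6 | | |
| 3⁻17⁺ | 6 6 | | |
| 3⁻19⁻ | 5 | | |
| 5⁻7⁻ | −1 −1 1 2 1 4 6 | 2 5 | |
| 5⁻7⁺ | 2 2 2 3 4 | 3 | |
| 5⁺7⁻ | 1 1 3 5 | 6 | |
| 5⁺7⁺ | 3 4 5 | | |
| 5⁻11⁻ | 2 3 3 | | |
| 5⁻11⁺ | 4 | | |
| 5⁻13⁻ | 5 6 | | |
| 7⁻11⁻ | 4 | | |
| 3⁻5⁻7⁻ | −2 −1 1 0 2 2 4 6 6 7 8 | 1 2 1 5 9 10 | 2 4 5 8 |
| 3⁻5⁻7⁺ | −2 0 2 3 2 5 5 7 9 | 5 4 10 10 | 7 |
| 3⁻5⁺7⁻ | −1 −1 1 3 3 7 7 | 7 7 9 | 9 |
| 3⁻5⁺7⁺ | 1 3 4 5 9 | 5 8 | |
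| 3⁺5⁻7⁻ | 2 2 3 4 6 | 9 9 | |
| 3⁺5⁻7⁺ | 3 5 7 8 | 9 | |
| 3⁺5⁺7⁻ | 5 7 | | |
| 3⁺5⁺7⁺ | 6 6 | | |
| 3⁻5⁻11⁻ | 2 4 4 5 8 9 | 6 9 9 | |
| 3⁻5⁻11⁺ | 1 2 4 8 | 11 | |
| 3⁻5⁺11⁻ | 3 5 7 | | |
| 3⁻5⁺11⁺ | 7 | | |
| 3⁺5⁻11⁻ | 7 7 | | |
| 3⁻5⁻13⁻ | 4 7 9 | | |
| 3⁻5⁻13⁺ | 5 6 8 | | |
| 3⁻5⁺13⁻ | 8 10 | | |
| 3⁻5⁻17⁻ | 9 | | |
| 3⁻5⁻17⁺ | 7 | | |
| 3⁻7⁻11⁻ | 4 7 8 | | |
| 3⁻7⁻11⁺ | 7 7 10 | | |
| 3⁻7⁺11⁻ | 4 9 | | |
| 3⁻7⁺11⁺ | 10 | | |
| 3⁻5⁻7⁻11⁻ | 9 15 17 | | |
| 3⁻5⁻7⁻11⁺ | 14 | | |
| 3⁻5⁻7⁺11⁻ | 16 | | |
| 3⁻5⁻7⁻13⁻ | 16 | | |

There are 66 zeros, and their determinants and signs are those of Table 1. The lattices themselves are constructed in Sects. 4.2 and 4.3. By Theorem 2.3.1, they form the complete list. The assertions about isotropic lattices follow from (I) and Lemma 2.2.1.

The arithmetic admits two checks. Every value of (2.1) must be an integer. Also, the 120 negative entries, together with $d=1,2$, give the known number 122 of elliptically reflective main lattices [N1], [A].

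### 4.2. The 61 lattices with central symmetries

Take an entry $u;a,b,a'$ of Table 1. Let $K$ be the positive definite lattice with Gram matrix $\begin{pmatrix}a&b\\b&a'\end{pmatrix}$ in a basis $e_1,e_2$, and let $v^2=u$. In each case $u\det K$ equals $d$ or $4d$.

If it equals $d$, put $S=\mathbb Zv\oplus K(-1)$. If it equals $4d$, adjoin to this lattice a vector $(v+x)/2$, where $x\in K$ is chosen as follows.

- For odd $d$, the vector $x$ generates the radical of $K/2K$.
- For even $d$, it is one of $e_1$, $e_2$, $e_1-e_2$ whose square in $K$ is congruent to $u$ modulo 8. For $d=330$ take $x=e_1$.

Then $S$ is a main lattice of determinant $d$, and $v^\perp=K(-1)$. Its sign at $p\mid u$ is $\left(\frac{-\det K}p\right)$. Its sign at $p\mid\det K$ is $\left(\frac{ua}p\right)$, or $\left(\frac{ua'}p\right)$ if $p\mid a$. These are the signs in Table 1.

Except for $d=330$, we have $0<2b<a<a'$. By reduction theory, $O(K)=\{\pm1\}$. For $d=330$, the other two isometries of $K$ interchange $e_1$ and $e_2$ up to sign, and so do not preserve the glue vector.

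Thus the stabilizer of $v$ in $G$ consists of the identity and a central symmetry. This gives a cone point of $Y$. Since $k=0$, Theorem 2.3.1 shows that $h=2$.

### 4.3. The five remaining lattices, and the fundamental polygons

The area also certifies a proposed fundamental polygon.

**Lemma 4.3.1.** *Let $P$ be a convex polygon bounded by mirrors, and let $A'\subset G$ be a group without reflections which preserves $P$. If $P/A'$ has area $\pi cQ/12$, then $P$ is a fundamental polygon of $W$, and $A'=A(P)$.*

*Proof.* The polygon $P$ is a union of fundamental polygons. The $A'$-orbit of one of them, $\mathcal M$, contributes $[A(\mathcal M):A(\mathcal M)\cap A']\cdot\operatorname{area}Y$ to the area. By (II) there is only one orbit, and $A(\mathcal M)\subset A'$.

If $P\ne\mathcal M$, then $P$ contains $s\mathcal M$ for some reflection $s$. So $s\mathcal M=g\mathcal M$ with $g\in A'$. Then $s\in gA(\mathcal M)\subset A'$, a contradiction. ∎

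We apply this to the following data, taken from [N3, Table 4]. Matrices are given by rows and act on columns.

**(65,0).** $S=\langle1\rangle\oplus\langle-13\rangle\oplus\langle-5\rangle$ and $\rho=(15,-4,-4)$.
- $g=(289,1040,40;\,-40,-144,-5;\,-112,-403,-16)$.
- Chains: $(18,-5,0)$, $(0,0,1)$, $(0,1,0)$, $(2,0,-1)$; and $(19,-3,-7)$, $(260,-45,-91)$, $(4,-1,-1)$, $(11,-3,-1)$.

**(74,1).** $S=U\oplus\langle-74\rangle$ and $\rho=(30,10,-3)$.
- $g=(37,225,1110;\,25,148,740;\,-5,-30,-149)$.
- Chains: $(37,0,-1)$, $(0,0,1)$, $(-1,1,0)$, $(6,6,-1)$, $(259,185,-36)$; and $(12,3,-1)$, $(9,4,-1)$.

**(95,0).** $S=\langle19\rangle\oplus\langle-5\rangle\oplus\langle-1\rangle$ and $\rho=(5,-6,-20)$.
- $g=(115,10,26;\,-190,-16,-43;\,-266,-25,-60)$.
- Chain: $(1,-2,-1)$, $(0,0,1)$, $(0,1,0)$, $(13,0,-57)$, $(9,-2,-39)$.

**(114,2).** $S=U\oplus\langle-114\rangle$ and $\rho=(95,19,-6)$.
- $g=(48,475,2280;\,19,192,912;\,-4,-40,-191)$.
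- Chain: $(321,30,-13)$, $(28,2,-1)$, $(57,0,-1)$, $(0,0,1)$, $(-1,1,0)$, $(9,6,-1)$.

**(231,2).** $S$ is $\langle3\rangle\oplus\langle-22\rangle\oplus\langle-14\rangle$ with $(0,\frac12,\frac12)$ adjoined, and $\rho=(21,-7,-6)$.
- $g=\frac12(224,594,98;\,-45,-119,-21;\,-87,-231,-37)$.
- Chain: $(8,-3,0)$, $(0,0,1)$, $(0,1,0)$, $(2,0,-1)$, $(7,-1,-3)$, $\frac12(616,-105,-253)$, $\frac12(82,-15,-33)$.

Multiplication shows that $g\in G$ and that the vectors $r_i$ of the chains are roots. In the first two cases $g\rho=\rho$, and $g$ carries one end of each chain to the other. In the last three cases $g\rho=-\rho$, and $g^2$ does so. Hence $g$ is respectively a translation or a glide reflection along the line $l=\rho^\perp$.

The mirrors of the $r_i$ miss $l$, and consecutive ones meet at non-obtuse angles, possibly at infinity. Along each chain, both $(\rho,r_i)$ and $\det(\rho,r_i,r_{i+1})$ have constant sign. So the mirrors of a chain lie on one side of $l$ and follow one another in order. Their images under $A'=\langle g\rangle$ therefore bound a convex polygon $P$ around $l$.

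The perpendiculars from the vertices to $l$ cut each half of $P$ into quadrilaterals with two right angles. So $P/A'$ has area $\sum(\pi-\alpha)$, summed over the orbits of vertices. In units of $\pi/12$, the five sums are
$$6\cdot6=36,\quad 12+18+8=38,\quad 9+18=27,\quad 18+12+10=40,\quad 6\cdot6=36.$$
Each equals $cQ$. By Lemma 4.3.1, $A=\langle g\rangle$. This completes the proof of Basic Theorem 1.1. ∎

**Remark 4.3.2.** Table 4 of [N3] also prints coordinates for $\rho$, a chain of roots and two central symmetries $C_1,C_2$ for each of the other 61 lattices. The same argument applies to them with $A'=\langle C_1,C_2\rangle$. It reduces their correctness to multiplying out the printed data and to the equality $\sum(\pi-\alpha)=\pi cQ/12$. We have checked this equality in every row from the printed Gram matrix. We have not repeated the matrix multiplications in those 61 rows, and the proof above does not use them.
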